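\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HTB}{H_{\rm TB}}
\newcommand{\ec}{e^{-c\lambda}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[The tight-binding limit for honeycomb operators]
{A short proof of the tight-binding limit for honeycomb Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
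\keywords{Honeycomb lattice, strong binding, Dirac point, hopping coefficient,
three-lines theorem}

\begin{abstract}
Fefferman, Lee-Thorp and Weinstein proved that the first two dispersion surfaces
of a honeycomb array of deep potential wells meet at Dirac points and, after
rescaling, converge with their derivatives to those of Wallace's model. We give a
short, self-contained proof of their theorem in full. The tunneling estimates come
from one bound on the perimeter of a triangle, which replaces a computer-assisted
lemma and allows wider wells. The derivative estimates are deduced from uniform
convergence by the three-lines theorem, so no Lyapunov--Schmidt reduction is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the operator $-\Delta+\lambda^2V$ on $\R^2$, where $V$ has
one copy of a compactly supported well at each vertex of a honeycomb and $\lambda$
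is large. The main theorem of Fefferman, Lee-Thorp and Weinstein
\cite[Theorem 6.1]{FLW} describes its two lowest bands over the whole Brillouin
zone, including the conical points. Our purpose is to prove that theorem by a much
shorter argument, using only textbook analysis and spectral theory.

\subsection{Wallace's model and earlier work}
In Wallace's description of a graphite layer \cite{W}, an electron hops between
neighboring vertices of a honeycomb. The model has two bands, $\pm W(k)$, which
touch conically at the corners of the Brillouin zone. For generic continuum
honeycomb potentials, such \emph{Dirac points} were established by Fefferman and
Weinstein \cite{FW12}; see also Berkolaiko and Comech \cite{BC}. The semiclassical
theory of tunneling between wells goes back to Helffer and Sj\"ostrand \cite{HS}
and, for infinitely many wells, to \cite{S,O,Car}.

The theorem of \cite{FLW} does not require a nondegenerate minimum of the well.
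Its proof, in Sections 8--15 there, reduces the eigenvalue problem at complex
quasi-momenta to a $2\times2$ system that is nonlinear in the energy. The errors
are controlled through a four-part geometric lemma, two parts of which are
verified by computer. The method was extended to zigzag terminations in
\cite{FW20}. Shapiro and Weinstein \cite{SW} found a shorter reduction for magnetic
crystals, and note that it also applies without a field. Its conclusion is
resolvent convergence, which gives neither exact touching of the bands nor bounds
on their derivatives. Cazalis \cite{Caz} treats widely separated wells by the
Feshbach--Schur method and obtains Dirac cones under a nondegeneracy condition.
We know of no proof of the complete statement other than the original one.

\subsection{Summary of the argument}
Let $\rho_\lambda$ be the exponentially small nearest-neighbor hopping coefficient.
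One must show that all errors are small compared with $\rho_\lambda$, and that they
remain so after differentiation in $k$. Two observations do this.

\begin{enumerate}
\item[(A)] The errors are controlled by just two positive quantities that do not
depend on $k$. Both are estimated by one comparison principle,
Lemma \ref{lem:compare}. We apply it to the atomic ground state, and then to the
hopping coefficient regarded as a function of the displacement.
\item[(B)] Uniform convergence already implies convergence of derivatives.
The errors in the symmetric functions of the two rescaled eigenvalues are at most
$\ec$ for real $k$, and trivially at most $e^{C\lambda}$ in a complex tube. The
three-lines theorem makes them exponentially small in a thinner tube.
\end{enumerate}
By (B), precise estimates are needed only for real $k$. There the problem is
self-adjoint, and it suffices to know that the third eigenvalue stays away from
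the first two. The reduced resolvent, the nonlinear eigenvalue problem, the
fixed-point construction of the Dirac energy and the patching of local reductions
in \cite{FLW} all drop out.

The remaining ingredients are borrowed. From \cite{FLW} we take the trial
functions, the averaging of the Green function over six rotations, the proof of
the lower bound on $\rho_\lambda$, and the use of Cauchy estimates for symmetric
functions in a tube of width $c/\lambda$. Projecting trial functions onto the true
spectral subspace is the interaction-matrix method of \cite{HS}. The symmetry
argument at the corners is that of \cite{FW12,BC}. All of these steps are proved
below.

\subsection{Outline}
Sections \ref{sec:honey}--\ref{sec:main} give the setting and the statements.
Sections \ref{sec:modes} and \ref{sec:energy} prove uniform convergence, Section
\ref{sec:dirac} produces the Dirac points, and Section \ref{sec:deriv} treats
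derivatives. The overlap estimates used along the way are proved in Section
\ref{sec:overlap}. Section \ref{sec:res} deduces resolvent convergence, and Section
\ref{sec:const} compares our hypotheses with those of \cite{FLW}.

\subsection{Notation and conventions}
Throughout, $\lambda>\lambda_\star$ with $\lambda_\star$ large. Positive constants
$c,C$ are independent of $\lambda$ and $k$ and may change from line to line.
Constants and powers of $\lambda$ are absorbed into $\ec$ by decreasing $c$ and
increasing $\lambda_\star$. Inner products are linear in the second slot. We write
$F_a=F(\cdot-a)$ for translates, and call $F$ \emph{hexagonal} if it is invariant
under rotation by $\pi/3$ about the origin.

\section{The honeycomb and Floquet--Bloch theory}\label{sec:honey}

Put
\[
v_1=\big(\tfrac{\sqrt3}2,\tfrac12\big),\quad v_2=\big(\tfrac{\sqrt3}2,-\tfrac12\big),
\quad d=\tfrac1{\sqrt3},\quad
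\be_1=(d,0),\quad \be_2=\be_1-v_1,\quad \be_3=\be_1-v_2 .
\]
Let $\Lambda=\Z v_1\oplus\Z v_2$, $b_A=0$, $b_B=\be_1$ and $\Lambda_I=b_I+\Lambda$.
The honeycomb is $\HH=\Lambda_A\cup\Lambda_B$. Differences of its points form the
triangular lattice
\[
\Gamma=\Lambda\cup(\be_1+\Lambda)\cup(-\be_1+\Lambda).
\]
The six vectors $\pm\be_\nu$ have length $d$. Every other nonzero vector of
$\Gamma$ has length at least $1$.

Let $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\Z\}$ and $K=(0,4\pi/3)$. The corners of
the Brillouin zone and their translates form the set
$\cK=(K+\Lambda^*)\cup(-K+\Lambda^*)$. Set $\delta(k)=\dist(k,\cK)$, a bounded
function. Wallace's Hamiltonian is
\[
\HTB(k)=-\begin{pmatrix}0&\gamma(-k)\\ \gamma(k)&0\end{pmatrix},
\qquad \gamma(k)=\sum_{\nu=1}^3e^{-ik\cdot\be_\nu}.
\]
For real $k$ its eigenvalues are $\pm W(k)$, where
$W(k)=|\gamma(k)|=|1+e^{ik\cdot v_1}+e^{ik\cdot v_2}|$. Three unit complex numbers
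sum to zero exactly when they form an equilateral triangle, so the zero set of $W$
is $\cK$. Taylor expansion gives $W(\pm K+\xi)=\frac{\sqrt3}2|\xi|+O(|\xi|^2)$.
By periodicity,
\begin{equation}\label{eq:W}
c\,\delta(k)\le W(k)\le C\delta(k),\qquad k\in\R^2 .
\end{equation}

For $k\in\R^2$, let $L^2_k$ consist of the $\psi\in L^2_{\rm loc}$ with
$\psi(x+v)=e^{ik\cdot v}\psi(x)$ for $v\in\Lambda$, the norm being taken over a
period cell. If $V$ is real, bounded and $\Lambda$-periodic, then
$-\Delta+\lambda^2V$ is self-adjoint in $L^2_k$, with domain
$L^2_k\cap H^2_{\rm loc}$ and compact resolvent \cite[\S XIII.16]{RS}. Its
eigenvalues $E_1(k)\le E_2(k)\le\cdots$ are also those of
$(-i\nabla+k)^2+\lambda^2V$ in $L^2(\R^2/\Lambda)$. They are $\Lambda^*$-periodic
in $k$ and, by complex conjugation, even.

\section{The atomic well and the hopping coefficient $\rho_\lambda$}\label{sec:atom}

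Let $\sigma=2\sin(\pi/12)=0.517\ldots$, and let $V_0$ be measurable. We assume:
\begin{itemize}
\item[\bf(PW)] $-1\le V_0\le0$, $V_0$ is hexagonal, and $V_0(x)=0$ for $|x|\ge r_0$,
where
\[ r_0<\frac{d}{2+\sigma}=(0.397\ldots)\,d . \]
\item[\bf(GS)] The ground state energy $E_0^\lambda$ of $-\Delta+\lambda^2V_0$ is
at most $-c_0\lambda^2$.
\item[\bf(EG)] If $\psi\in H^2(\R^2)$ is orthogonal to the ground state, then
\[ \ip{\psi,(-\Delta+\lambda^2V_0-E_0^\lambda)\psi}\ge g\|\psi\|^2 . \]
\end{itemize}
The last two conditions are required for large $\lambda$, with fixed $c_0,g>0$.
The hypotheses of \cite{FLW} imply these; see Section \ref{sec:const}.

Let $p$ be the positive normalized ground state. It is unique, hence hexagonal,
and in particular even. Write $E_0^\lambda=-\kappa^2$, so that
$\sqrt{c_0}\,\lambda\le\kappa\le\lambda$, and put $w=\lambda^2|V_0|$. Then
\begin{equation}\label{eq:p}
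(-\Delta+\kappa^2)p=wp .
\end{equation}
Define
\[
u(a)=\int_{\R^2}w\,p\,p_a,\qquad \rho=\rho_\lambda=u(\be_1),\qquad
q=\sum_{a\in\Gamma\setminus\{0\}}p_a .
\]
The function $u$ is hexagonal, so $u(\pm\be_\nu)=\rho$ for all $\nu$. Thus $\rho$
is the coefficient used in \cite{FLW}.

\begin{proposition}[Overlap estimates]\label{prop:overlap}\
\begin{enumerate}
\item[(a)] $e^{-3\lambda}\le\rho\le\ec$.
\item[(b)] $p(x)\le e^{-c\lambda|x|}$ for $|x|\ge d/2$, and $\int_{\R^2}pq\le\ec$.
\item[(c)] $\sum_{a\in\Gamma,\,|a|>d}u(a)\le\ec\rho$.
\item[(d)] $\int_{\R^2}wq^2\le\ec\rho$.
\end{enumerate}
\end{proposition}

The proof, in Section \ref{sec:overlap}, does not use the intervening sections.

\section{Main results}\label{sec:main}

Let $V=\sum_{b\in\HH}V_0(\cdot-b)$, and write $E^\lambda_-=E_1$ and
$E^\lambda_+=E_2$.

\begin{theorem}[cf.\ {\cite[Theorem 6.1]{FLW}}]\label{thm:main}
Assume {\rm(PW)}, {\rm(GS)} and {\rm(EG)}, and fix an integer $\beta_{\max}\ge0$.
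There are $c,\lambda_\star>0$, depending only on $V_0$ and $\beta_{\max}$, such
that the following hold for $\lambda>\lambda_\star$.
\begin{enumerate}
\item We have $e^{-3\lambda}\le\rho_\lambda\le\ec$. For each $k\in\R^2$, exactly
two of the $E_j(k)$ satisfy $|E_j(k)-E_0^\lambda|\le4\rho_\lambda$.
\item These are the lowest two, $E^\lambda_\pm(k)$.
\item There is a number $E_D^\lambda$, with
$|E_D^\lambda-E_0^\lambda|\le\ec\rho_\lambda$, such that
$E^\lambda_-=E^\lambda_+=E_D^\lambda$ on $\cK$. This eigenvalue has multiplicity
two.
\item For all $k\in\R^2\setminus\cK$ and $|\beta|\le\beta_{\max}$,
\begin{equation}\label{eq:main}
\left|\partial_k^\beta\left(\frac{E^\lambda_\pm(k)-E_D^\lambda}{\rho_\lambda}
\mp W(k)\right)\right|\le\ec\,\delta(k)^{1-|\beta|}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:main} contains both estimates in part (4) of
\cite[Theorem 6.1]{FLW}. Where $W\ge\lambda^{-1/4}$, \eqref{eq:W} gives
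$c\lambda^{-1/4}\le\delta\le C$, so the right side may be replaced by $\ec$. This
is their (4a). If $K_\star\in\cK$ and $0<|k-K_\star|<1$, then
$\delta(k)=|k-K_\star|$. This is their (4b). Taking $\beta=0$ also shows that the
two bands meet only over $\cK$.
\end{remark}

We also recover \cite[Theorem 6.2]{FLW}. For $k\in\R^2$, introduce the Bloch sums
\begin{equation}\label{eq:Phi}
\Phi_I=\sum_{a\in\Lambda_I}e^{ik\cdot a}p_a\qquad(I=A,B),
\end{equation}
and let $\Phi:\C^2\to L^2_k$ send $(\alpha_A,\alpha_B)$ to
$\alpha_A\Phi_A+\alpha_B\Phi_B$.

\begin{corollary}\label{cor:res}
Let $\widetilde H=(-\Delta+\lambda^2V-E_D^\lambda)/\rho_\lambda$ act in $L^2_k$,
and fix $z\in\C\setminus\R$. Then, uniformly in $k$ and with constants that may
depend on $z$,
\[ \big\|(\widetilde H-z)^{-1}-\Phi\,(\HTB(k)-z)^{-1}\Phi^*\big\|\le C\ec . \]
\end{corollary}

\section{Approximate Floquet--Bloch modes}\label{sec:modes}

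In Sections \ref{sec:modes}--\ref{sec:dirac}, $k$ is real and
\[ H=-\Delta+\lambda^2V-E_0^\lambda=-\Delta+\kappa^2-\sum_{b\in\HH}w_b \]
acts in $L^2_k$. By Proposition \ref{prop:overlap}(b) and \eqref{eq:p}, the series
\eqref{eq:Phi} and its termwise Laplacian converge in $L^2_{\rm loc}$. Hence
$\Phi_I$ lies in the domain of $H$.

\begin{lemma}\label{lem:matrix}
Uniformly in $k$,
\[
\Phi^*\Phi=1+O(\ec),\qquad \|H\Phi\|^2\le\ec\rho,\qquad
\Phi^*H\Phi=\rho\,\big(\HTB(k)+O(\ec)\big).
\]
\end{lemma}

\begin{proof}
Unfolding the integral over a period cell gives
$\ip{\Phi_J,\Phi_I}=\sum_{a\in\Lambda_I-b_J}e^{ik\cdot a}\int_{\R^2}p\,p_a$. This
differs from $\delta_{IJ}$ by at most $\int pq\le\ec$.

By \eqref{eq:p}, $Hp_a=-\sum_{b\in\HH\setminus\{a\}}w_b\,p_a$ for $a\in\HH$. So,
modulo $\Lambda$, the function $H\Phi_I$ is supported in the two disjoint discs of
radius $r_0$ about $b_A$ and $b_B$. For $b\in\{b_A,b_B\}$ and $|y|\le r_0$,
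\begin{align*}
e^{-ik\cdot b}(H\Phi_I)(b+y)
 &=-w(y)\sum_{a\in(\Lambda_I-b)\setminus\{0\}}e^{ik\cdot a}p_a(y),\\
e^{-ik\cdot b}\,\Phi_J(b+y)
 &=\mathbf 1_{\{b=b_J\}}\,p(y)
   +\sum_{a\in(\Lambda_J-b)\setminus\{0\}}e^{ik\cdot a}p_a(y).
\end{align*}
Each sum has modulus at most $q(y)$. Therefore
$\|H\Phi_I\|^2\le2\lambda^2\int wq^2$ and
\[
\Big|\ip{\Phi_J,H\Phi_I}
 +\sum_{a\in(\Lambda_I-b_J)\setminus\{0\}}e^{ik\cdot a}u(a)\Big|\le2\int wq^2 .
\]
In the last sum, the terms with $|a|=d$ add up to $-\rho\,\HTB(k)_{JI}$. Parts (c)
and (d) of Proposition \ref{prop:overlap} bound everything else.
\end{proof}

\section{An energy estimate and uniform convergence}\label{sec:energy}

\begin{lemma}\label{lem:gap}
$E_3(k)\ge E_0^\lambda+g/2$ for all $k\in\R^2$.
\end{lemma}

\begin{proof}
Fix a smooth $\Lambda$-periodic $\eta:\R^2\to[0,1]$ that equals $0$ where
$\dist(x,\HH)\le0.4d$ and $1$ where $\dist(x,\HH)\ge0.45d$. Put
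$\theta=\frac\pi2\eta^2$, $\chi=\cos\theta$ and $\chi_0=\sin\theta$. Since
$\chi^2+\chi_0^2=1$, the product rule gives the IMS formula \cite{CFKS}:
\[
\ip{\psi,H\psi}=\ip{\chi\psi,H\chi\psi}+\ip{\chi_0\psi,H\chi_0\psi}
-\ip{\psi,|\nabla\theta|^2\psi}.
\]
As $\chi_0\ge\eta^2$, we have $|\nabla\theta|^2\le C\chi_0\le g/2+C_1\chi_0^2$ for
some constant $C_1$.

In the span of the first three eigenfunctions, choose a unit vector $\psi$
satisfying the two linear conditions
\[ \int_{|y|<d/2}p(y)\,(\chi\psi)(b_I+y)\,dy=0,\qquad I=A,B. \]
Modulo $\Lambda$, the function $\chi\psi$ consists of two pieces, each compactly
supported in a disc that meets only one well. Applying (EG) to each piece gives
$\ip{\chi\psi,H\chi\psi}\ge g\|\chi\psi\|^2$. On the support of $\chi_0$ we have
$H=-\Delta+\kappa^2$. Once $\kappa^2\ge C_1+g$, it follows that
\[
E_3(k)-E_0^\lambda\ge\ip{\psi,H\psi}
\ge g\|\chi\psi\|^2+(\kappa^2-C_1)\|\chi_0\psi\|^2-g/2\ge g/2 .\qedhere
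\]
\end{proof}

Set $\mu_\pm=(E^\lambda_\pm-E_0^\lambda)/\rho$.

\begin{proposition}\label{prop:unif}
$|\mu_\pm(k)\mp W(k)|\le\ec$ for all $k\in\R^2$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto the span of the first two eigenfunctions,
and let $Q=1-P$. By Lemma \ref{lem:gap}, $H\ge g/2$ on $\Ran Q$. Hence
\begin{equation}\label{eq:Q}
\|Q\Phi\|\le\tfrac2g\|H\Phi\|,\qquad
\|\Phi^*QH\Phi\|\le\tfrac2g\|H\Phi\|^2\le\ec\rho .
\end{equation}
So by Lemma \ref{lem:matrix} the map $\Psi=P\Phi$ satisfies
\[
S:=\Psi^*\Psi=1+O(\ec),\qquad \Psi^*H\Psi=\rho\,\big(\HTB(k)+O(\ec)\big).
\]
Thus $U=\Psi S^{-1/2}$ maps $\C^2$ unitarily onto $\Ran P$, and $\mu_\pm(k)$ are
the eigenvalues of the Hermitian matrix
\begin{equation}\label{eq:M}
\rho^{-1}U^*HU=\HTB(k)+O(\ec).
\end{equation}
The ordered eigenvalues of two Hermitian matrices differ by at most the norm of
their difference.
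\end{proof}

Since $W\le3$ and $4\rho<g/2$, parts (1) and (2) of Theorem \ref{thm:main} follow.

\section{Dirac points}\label{sec:dirac}

Take $k=K$, and let $R$ be clockwise rotation by $2\pi/3$. Then $Rv_1=v_2-v_1$,
$Rv_2=-v_1$ and $R\be_1=\be_1-v_1$, so $R$ preserves each sublattice. Since
$K\cdot v_1=-K\cdot v_2=2\pi/3$, the ratio $e^{iK\cdot a}/e^{iK\cdot Ra}$ equals
$1$ on $\Lambda_A$ and $e^{2\pi i/3}$ on $\Lambda_B$. The map $x\mapsto\be_1-x$
exchanges the sublattices, and $K\cdot\be_1=0$. As $V_0$ and $p$ are hexagonal,
the operators
\[
\mathcal R\psi(x)=\psi(R^{-1}x),\qquad \mathcal I\psi(x)=\overline{\psi(\be_1-x)}
\]
preserve $L^2_K$, commute with $H$, and satisfy
\[
\mathcal R\Phi_A=\Phi_A,\qquad \mathcal R\Phi_B=e^{2\pi i/3}\Phi_B,\qquad
\mathcal I\Phi_A=\Phi_B .
\]
Because $E_2(K)<E_3(K)$, both operators commute with $P$. The same three relations
therefore hold for $P\Phi_A$ and $P\Phi_B$, which form a basis of $\Ran P$ since
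$S$ is invertible. In this basis $\mathcal R$ is diagonal with distinct
eigenvalues, so $H$ is diagonal too. Its two eigenvalues are real, and
$\mathcal I$ carries one eigenvector to the other, so they coincide.

Call the common value $E^\lambda_-(K)=E^\lambda_+(K)=E_D^\lambda$. By evenness and
periodicity, both bands take this value on all of $\cK$. Proposition
\ref{prop:unif} and $W(K)=0$ give $|E_D^\lambda-E_0^\lambda|\le\ec\rho$. This
proves part (3).

\section{Derivatives of the rescaled dispersion surfaces}\label{sec:deriv}

For real $k$ define
\[
m=\frac{\mu_++\mu_-}2,\qquad n=\Big(\frac{\mu_+-\mu_-}2\Big)^2-W^2,
\qquad\text{so that}\quad \mu_\pm=m\pm\sqrt{W^2+n}.
\]
By Proposition \ref{prop:unif}, $|m|,|n|\le e^{-c_1\lambda}$ on $\R^2$ for some
$c_1>0$.

\subsection{From uniform bounds to derivative bounds}
We use Hadamard's three-lines theorem. It says that if $h$ is bounded and
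holomorphic on the closed strip $0\le\Im t\le1$, with $|h|\le M_j$ on the line
$\Im t=j$ for $j=0,1$, then $|h(is)|\le M_0^{1-s}M_1^s$ for $0\le s\le1$.

\begin{lemma}\label{lem:mn}
The functions $m$ and $n$ are smooth on $\R^2$, and
$|\partial^\beta m|+|\partial^\beta n|\le C_\beta\,\ec$ for every $\beta$.
\end{lemma}

\begin{proof}
For $k\in\C^2$ let $H(k)=(-i\nabla+k)^2+\lambda^2V-E_0^\lambda$, with domain
$H^2(\R^2/\Lambda)$. Let $k$ be real and $|z|=g/4$. By Section \ref{sec:energy},
$z$ lies at distance at least $g/8$ from the spectrum of $H(k)$. So
$\psi=(H(k)-z)^{-1}\varphi$ satisfies $\|\psi\|\le C\|\varphi\|$ and
\[
\|(-i\nabla+k)\psi\|^2\le|\ip{\psi,\varphi}|+(\lambda^2+|z|)\|\psi\|^2
\le C\lambda^2\|\varphi\|^2 .
\]
Now $H(k+\zeta)-H(k)=2\zeta\cdot(-i\nabla+k)+\zeta\cdot\zeta$. Hence, with
$\ell=c/\lambda$ and $c$ small,
\[
\big\|(H(k+\zeta)-H(k))(H(k)-z)^{-1}\big\|\le\tfrac12
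\qquad(\zeta\in\C^2,\ |\zeta|\le2\ell).
\]
By the Neumann series, $(z-H(k))^{-1}$ exists and is holomorphic in the tube
$|\Im k|<2\ell$. The operators
\[
H(k)^jP(k)=\frac1{2\pi i}\oint_{|z|=g/4}z^j(z-H(k))^{-1}\,dz\qquad(j=0,1)
\]
are therefore holomorphic there. Here $P(k)$ is the Riesz projection for the
spectrum inside the circle \cite[III.6.4]{K}. It has rank two for real $k$, hence
throughout the tube by continuity. Applying $P(k)$ to a basis of $\Ran P(k_0)$
gives a holomorphic basis of $\Ran P(k)$ near any $k_0$. So the trace $T(k)$ and
the determinant $D(k)$ of $H(k)|_{\Ran P(k)}$ are holomorphic. They are bounded by
a constant, because both eigenvalues lie inside the circle. The formulas
\[
m=\frac{T}{2\rho},\qquad n=\frac{T^2-4D}{4\rho^2}-\gamma(k)\gamma(-k)
\]
extend $m$ and $n$ to the tube, where $|m|,|n|\le C\rho^{-2}\le e^{7\lambda}$ by
Proposition \ref{prop:overlap}(a).

Let $F$ be $m$ or $n$, and let $k,\xi\in\R^2$ with $|\xi|\le\ell$. Apply the
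three-lines theorem to $h(t)=F(k+t\xi)$, with $s=c_1/(2c_1+14)$:
\[
|F(k+is\xi)|\le e^{-(1-s)c_1\lambda+7s\lambda}=e^{-c_1\lambda/2}.
\]
Thus $|F|\le e^{-c_1\lambda/2}$ for $|\Im k|\le s\ell$. Cauchy's inequalities on
polydiscs of radius $s\ell/2$ give
$|\partial^\beta F|\le\beta!\,(C\lambda)^{|\beta|}e^{-c_1\lambda/2}$ on $\R^2$.
\end{proof}

\subsection{Proof of part (4) of Theorem \ref{thm:main}}
By part (3), $m$ equals $m_D=(E_D^\lambda-E_0^\lambda)/\rho$ on $\cK$, and the
smooth functions $W^2$ and $W^2+n$ vanish there. Both are nonnegative, so their
gradients vanish there too. Hence $n=0$ and $\nabla n=0$ on $\cK$. Lemma
\ref{lem:mn}, Taylor's formula at the nearest point of $\cK$, and the boundedness
of $\delta$ now give, for $|\beta|\le\beta_{\max}$,
\begin{equation}\label{eq:sym}
|\partial^\beta(m-m_D)|\le\ec\delta^{1-|\beta|},\quad
|\partial^\beta n|\le\ec\delta^{2-|\beta|},\quad
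|\partial^\beta(W^2)|\le C\delta^{2-|\beta|}.
\end{equation}
For $0\le t\le1$ put $X_t=W^2+tn$. By \eqref{eq:W} and \eqref{eq:sym}, we have
$X_t\ge c\delta^2$ and $|\partial^\beta X_t|\le C\delta^{2-|\beta|}$. Off $\cK$,
the derivative $\partial^\beta(X_t^{-1/2})$ is a linear combination of products
$X_t^{-1/2-j}\,\partial^{\beta_1}X_t\cdots\partial^{\beta_j}X_t$ with
$\beta_1+\dots+\beta_j=\beta$. It is therefore $O(\delta^{-1-|\beta|})$. Finally,
\[
\frac{E^\lambda_\pm-E_D^\lambda}{\rho}\mp W
=m-m_D\pm\big(X_1^{1/2}-X_0^{1/2}\big)
=m-m_D\pm\frac n2\int_0^1X_t^{-1/2}\,dt ,
\]
and \eqref{eq:main} follows from \eqref{eq:sym} and the Leibniz rule.\qed

\section{Overlap estimates; end of the proof of Theorem \ref{thm:main}}
\label{sec:overlap}

It remains to prove Proposition \ref{prop:overlap}. The Green function of
$-\Delta+\kappa^2$ is the radial function
\[
G(t)=\frac1{2\pi}K_0(\kappa t)
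=\frac1{2\pi}\int_0^\infty e^{-\kappa t\cosh\tau}\,d\tau,\qquad t=|x|.
\]
Since $\cosh\tau\ge1$, and $\cosh\tau\le2$ on $[0,1]$,
\begin{equation}\label{eq:G}
G(t+s)\le e^{-\kappa s}G(t)\quad(s\ge0),\qquad
G(t)\ge\tfrac1{2\pi}e^{-2\kappa t}.
\end{equation}
In particular $G(t)\le Ce^{-\kappa t}$ for $\kappa t\ge1$. By Plancherel's theorem,
$\|G\|_{L^2(\R^2)}^2=1/(4\pi\kappa^2)$.

The function $f=wp$ is bounded, nonnegative, hexagonal and supported in
$|x|\le r_0$. By \eqref{eq:p} and the evenness of $p$,
\begin{equation}\label{eq:conv}
p=G*f,\qquad u=p*f=G*(f*f).
\end{equation}
So the next lemma applies to both $p$ and $u$.

\begin{lemma}[Comparison Lemma]\label{lem:compare}
Let $F\ge0$ be bounded, hexagonal and supported in $|z|\le r$. If $|x|\le r$ and
$s:=|x'|+|x|-(2+\sigma)r\ge0$, then
\[ (G*F)(x')\le6e^{-\kappa s}\,(G*F)(x). \]
\end{lemma}

\begin{proof}
Let $|z|\le r$, and let $z_0,\dots,z_5$ be the rotations of $z$ by multiples of
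$\pi/3$. For some $j$, the points $x$ and $z_j$ lie on rays from the origin at an
angle of at most $\pi/6$. Travel from $x$ along its ray to the circle of radius
$r$, then along a chord to the other ray, then inward to $z_j$. The chord has
length at most $\sigma r$, so
\[ |x-z_j|\le(r-|x|)+\sigma r+(r-|z|). \]
In other words, the triangle $0,x,z_j$ has perimeter at most $(2+\sigma)r$. Hence
\[ |x'-z|\ge|x'|-|z|\ge|x-z_j|+s, \]
and \eqref{eq:G} gives $G(|x'-z|)\le e^{-\kappa s}\sum_{l=0}^5G(|x-z_l|)$.
Integrate against $F(z)\,dz$. As $F$ is hexagonal, each of the six terms yields
$(G*F)(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
(c) Apply the lemma with $F=f*f$, $r=d>2r_0$, $x=\be_1$ and $x'=a$, where
$|a|\ge1$. Since $(1+\sigma)d<0.9$, we have $s=|a|-(1+\sigma)d\ge|a|/10$. Thus
$u(a)\le6e^{-\kappa|a|/10}\rho$. Sum over $a\in\Gamma$ with $|a|\ge1$.

(d) Apply the lemma with $F=f$, $r=r_0$, $x=y$ and $x'=y-a$, where $|y|\le r_0$ and
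$|a|\ge d$. By (PW), $s\ge|a|-(2+\sigma)r_0\ge c|a|$. Thus
$p_a(y)\le6e^{-c\lambda|a|}p(y)$, and summation gives
\begin{equation}\label{eq:qp}
q(y)\le\ec p(y)\qquad(|y|\le r_0).
\end{equation}
Together with (c), this yields
\[
\int wq^2\le\ec\int wpq=\ec\sum_{a\in\Gamma\setminus\{0\}}u(a)\le7\ec\rho .
\]

(a) By \eqref{eq:qp}, $\rho\le\int wpq\le\lambda^2\ec$. For the lower bound, Young's
inequality gives $1=\|p\|_2\le\|G\|_2\|f\|_1$, so $\|f\|_1^2\ge4\pi\kappa^2$. The
support of $f*f$ lies within distance $2d$ of $\be_1$. By \eqref{eq:conv} and
\eqref{eq:G},
\[
\rho\ge G(2d)\,\|f\|_1^2\ge2\kappa^2e^{-4\kappa d}\ge e^{-3\lambda}.
\]

(b) We have $\|f\|_1\le\|w\|_2\le C\lambda^2$. If $|x|\ge d/2$, then
$|x|-r_0\ge|x|/5$, and so $p(x)\le\|f\|_1G(|x|/5)\le e^{-c\lambda|x|}$. Every point
of the plane is at distance at least $|a|/2$ from $0$ or from $a$. For $|a|\ge d$,
the Cauchy--Schwarz inequality therefore gives
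\[ \int p\,p_a\le2\|p\|_{L^2(|x|\ge|a|/2)}\le e^{-c\lambda|a|}. \]
Sum over $a\in\Gamma\setminus\{0\}$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\section{Convergence of the resolvent}\label{sec:res}

\begin{proof}[Proof of Corollary \ref{cor:res}]
We have $\widetilde H=\rho^{-1}H-m_D$ with $|m_D|\le\ec$. On $\Ran Q$,
$\widetilde H\ge g/(4\rho)$, so $\|(\widetilde H-z)^{-1}Q\|\le C\rho$. On $\Ran P$,
\eqref{eq:M} and the resolvent identity give
\[ (\widetilde H-z)^{-1}P=U(\HTB(k)-z)^{-1}U^*+O(\ec). \]
Finally, $U=(\Phi-Q\Phi)S^{-1/2}=\Phi+O(\ec)$ by \eqref{eq:Q}.
\end{proof}

\section{Remarks on the hypotheses and the constants}\label{sec:const}

Conditions (GS) and (EG) are those of \cite{FLW}. That paper takes $V_0$ smooth,
with values in $[-1,0]$, even, and invariant under rotation by $2\pi/3$. The last
two properties together say that $V_0$ is hexagonal. Smoothness was not used above.

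The support condition in \cite{FLW} is $r_0<r_{critical}$, where
$r_{critical}\in[0.33d,0.5d)$ is a constant for which their Geometric Lemma
\cite[Lemma 15.1]{FLW} holds. We check that (PW) covers every such constant.
Part (4) of that lemma requires the following. If $|y|,|z|<r_{critical}$ and
$v\in\Lambda\setminus\{0\}$, then some rotation $y'$ of $y$ by a multiple of
$\pi/3$ satisfies
\[ |z+v-y|>|z+\be_1-y'| . \]
Take $z=-y=rv_1$ and $v=-v_1$, with $0<r<r_{critical}$. The left side is $1-2r$.
The first coordinate of $y'$ is at most $r\sqrt3/2$, which is the first coordinate
of $z$, so the right side is at least $d$. Hence
\[
r_{critical}\le\frac{1-d}2=(0.366\ldots)\,d<\frac d{2+\sigma}.
\]
Thus Theorem \ref{thm:main} applies to every potential admitted in \cite{FLW}.

The constants in Theorem \ref{thm:main} depend on $V_0$ only through $c_0$, $g$ and
a positive lower bound for $d/(2+\sigma)-r_0$. In particular, as in \cite{FLW}, the
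well may vary with $\lambda$ provided these three quantities stay fixed.

\end{document}
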